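# A periodic resolution of the nilpotent orbit closures $\phi^e=0$.

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

This note constructs, for all $n>e\ge 1$, an explicit 2-periodic complex of free modules whose only homology is the coordinate ring of the variety of $n\times n$ matrices with $\phi^e=0$. The complex comes from a factorization of the invariant $\operatorname{tr}\phi^{e+1}$.

These varieties describe singularities of the local models of Pappas and Rapoport [PR]. Their equations were found by Weyman [W2] in characteristic zero, and by Muthiah, Weekes and Yacobi [MWY] in every characteristic. For other nilpotent orbits see [W1] and [Hu]. Much less is known about higher syzygies, apart from the determinantal cases covered by [GN] and [L]. The geometric method identifies the syzygies with the cohomology of homogeneous bundles which are not completely reducible. I know of no published evaluation of this cohomology for general $n$ and $e$.

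We need some notation. Let $K=\mathbf C$, $E=K^n$, $G=GL(E)$, $X=\operatorname{End}(E)$ and $A=K[X]$, with irrelevant ideal $\mathfrak m$. Let $\Phi$ be the generic matrix, $p_k=\operatorname{tr}\Phi^k$, and $T_k$ the sum of the principal $k\times k$ minors of $\Phi$. Write $n=re+f$ with $0\le f<e$, and put $\mu=(e^r,f)$. The matrices with $\phi^e=0$ form the closure $X_\mu$ of the orbit $O(\mu)$ of Jordan type $\mu$. By Theorem 1 of [W2], its ideal $J$ is generated by $T_1,\dots,T_{e-1}$ and the entries of $\Phi^e$.

Let $V=S_\nu E$ be the irreducible representation with highest weight
$$\nu=(r^f,(r-1)^e,\dots,1^e,0^e),\qquad\text{that is,}\quad \nu_k=\lfloor (n-k)/e\rfloor .$$
A *covariant* is a $G$-equivariant polynomial map $X\to\operatorname{End}(V)$. Invariants are regarded as scalar covariants.

**Theorem 1.** *There are pairwise commuting covariants $\beta_{j,i}$ $(0\le j<r,\ 1\le i\le e)$, with $\beta_{j,i}$ homogeneous of degree $i$, and an invariant $W_0\in K[p_1,\dots,p_f]$, homogeneous of degree $e+1$, such that*
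$$\operatorname{tr}\Phi^{e+1}-W_0=\sum_{j=0}^{r-1}\sum_{i=1}^e\beta_{j,i}\,\beta_{j,e+1-i}.$$
*Moreover $p_1,\dots,p_e$ are polynomials in the $\beta_{j,i}$ and $p_1,\dots,p_f$.*

Put $W=p_{e+1}-W_0$. If $e$ divides $n$, then $W=\operatorname{tr}\Phi^{e+1}$. Let $C$ be the Clifford algebra with $re$ odd generators $\gamma_{j,i}$ and relations
$$\gamma_{j,i}\gamma_{j',i'}+\gamma_{j',i'}\gamma_{j,i}=2\,\delta_{j,j'}\,\delta_{i+i',\,e+1}.$$
By Theorem 1, the element $D=\sum\gamma_{j,e+1-i}\,\beta_{j,i}$ satisfies $D^2=W$. Take further odd variables $\eta_1,\dots,\eta_f$ and form the superalgebra
$$\mathcal F=\textstyle\bigwedge(\eta_1,\dots,\eta_f)\otimes C\otimes\operatorname{End}(V)\otimes A,\qquad d=[D,-]+\sum_{k=1}^f p_k\,\dfrac{\partial}{\partial\eta_k},$$
where the bracket is the supercommutator. Since $W$ is central, $d$ is an odd derivation with $d^2=0$. Thus $\mathcal F$ is a $G$-equivariant 2-periodic complex of free $A$-modules of total rank $2^n(\dim V)^2$. It is minimal, in the sense that $d\mathcal F\subset\mathfrak m\mathcal F$. The main result is the following.

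**Theorem 2.** *The odd homology of $\mathcal F$ is zero, and the unit of $\mathcal F$ induces an isomorphism*
$$K[X_\mu]\cong H_{\rm even}(\mathcal F).$$

For $e=1$ the terms of $\mathcal F$ are those of the Koszul complex, written by means of Kostant's decomposition of $\bigwedge X$ into $2^n$ copies of $V\otimes V^*$ [K]. For $n=e+1\ge 3$ we have $V=E$, and the terms are those of the Gulliksen–Negård complex tensored with a Koszul complex.

If $n$ is even and divisible by $e$, then $C$ is a matrix algebra, and $D$ is a matrix factorization [E] of $\operatorname{tr}\Phi^{e+1}$ of size $2^{n/2-1}\dim V$. Theorem 2 then says that its cokernel is a rigid maximal Cohen–Macaulay module over the hypersurface, with stable endomorphism ring $K[X_\mu]$. For square-zero matrices of size $2r$, the dimension of $V$ is $3^{r(r-1)/2}$ times the number of $r\times r$ alternating sign matrices [O].

To compare $\mathcal F$ with the ordinary minimal resolution, put
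$$P(q,t)=\sum_{i,k}[\operatorname{Tor}_i^A(A/J,K)_k]\,t^iq^k .$$
The coefficients lie in the representation ring of $G$. Such a polynomial is *effective* if its coefficients are classes of representations.

**Theorem 3.** *There are effective polynomials $P_\infty,N_1,N_2,\dots$ such that*
$$P=P_\infty+\sum_{l\ge1}\bigl(1+t^{2l+1}q^{l(e+1)}\bigr)N_l,$$
$$P_\infty\equiv[V\otimes V^*]\,\prod_{i=1}^e(1+tq^i)^r\prod_{i=1}^f(1+tq^i)\pmod{t^2q^{e+1}-1}.$$
*In particular, at a primitive $(e+1)$-st root of unity $\zeta$, the numerator of the equivariant Hilbert series of $K[X_\mu]$ is*
$$P(\zeta,-1)=(e+1)^r\prod_{i=1}^f(1-\zeta^i)\cdot[V\otimes V^*].$$

These results stop short of determining the ordinary Betti numbers. A minimal periodic complex can be smaller than the minimal resolution of its homology [BE], and I have not proved that the $N_l$ vanish.

The proof of Theorem 1 takes the $\beta_{j,i}$ from the commutative algebra of the Gaudin model, which is the "big algebra" of [Ha]. The identity is forced by the absence of logarithms in the solutions of Talalaev's differential operator [T], [MTV].

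The proof of Theorem 2 compares weights on Slodowy slices. The weights of $V\otimes V^*$ are too small to allow extra homology along the boundary of the orbit. This kind of estimate is modelled on the window arguments of geometric invariant theory, see [HL]. For quadratic potentials, the view of the Dirac operator as an equivariant matrix factorization appears in [FT].

## 1. The proof of Theorem 1.

Let $Y_{a,b}\in\operatorname{End}(V)$ be the action of the matrix unit in position $(a,b)$. Let $z$ be a variable and $\partial=d/dz$. Put
$$M_{a,b}=\delta_{a,b}\,\partial-\Phi_{a,b}-z^{-1}Y_{b,a},\qquad \mathcal D=\sum_{w\in S_n}\operatorname{sgn}(w)\,M_{1,w(1)}\cdots M_{n,w(n)}.$$
For each $\phi\in X$ this gives a differential operator $\mathcal D_\phi$ on $V$-valued functions of $z$. We use the following facts from [T] and [MTV], which hold for every irreducible polynomial representation $V$. Part c) is Theorem 1.1 of [MTV].

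**Theorem 4.** *Let $\phi\in X$.*

*a) In the expansion $\mathcal D_\phi=\sum c_{k,l}\,z^{-k}\partial^l$, the operators $c_{k,l}\in\operatorname{End}(V)$ commute.*

*b) We have $\mathcal D_{g\phi g^{-1}}=g\,\mathcal D_\phi\, g^{-1}$ for $g\in G$.*

*c) The equation $\mathcal D_\phi u=0$ has $n\dim V$ linearly independent solutions which are finite sums of products of exponentials and $V$-valued polynomials. In particular these solutions are entire.*

If $z$ is given degree $-1$, then $\mathcal D$ is homogeneous of degree $n$. Hence
$$\mathcal D(z^mv)=\sum_{i=0}^n z^{m+i-n}\,b_i(m)\,v\qquad(v\in V),$$
where $b_i(m)$ is a polynomial in $m$ of degree at most $n-i$. Its coefficients are covariants of degree $i$, and the coefficient of $m^{n-i}$ is $(-1)^iT_i$. Let $\mathcal B$ be the algebra generated by the coefficients of $b_1,\dots,b_{e+1}$. It is commutative, and it contains $T_1,\dots,T_{e+1}$, hence also $p_1,\dots,p_{e+1}$.

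For $0\le j\le r$ let $n_j$ be the multiplicity of $j$ in $\nu$. Thus $n_j=e$ for $j<r$, and $n_r=f$. Divide the variables $x_1,\dots,x_n$ into blocks, the $j$-th block consisting of the $x_k$ with $\nu_k=j$. Let $R$ be the ring of polynomials symmetric in each block, and $\mathfrak n$ its irrelevant ideal. It is freely generated by the elementary symmetric functions $\epsilon_{j,i}$ $(1\le i\le n_j)$ of the blocks.

Let $\Lambda=\{\nu_k+n-k: 1\le k\le n\}$. Then
$$\Lambda=\{a:0\le a<n+r,\ a\not\equiv-1 \bmod (e+1)\}.$$
This set is the union of the intervals $\Lambda_j=\{j(e+1),\dots,j(e+1)+n_j-1\}$.

Let $v_\nu$ be a highest weight vector of $V$. The value of a covariant $b$ at $\operatorname{diag}(x_1,\dots,x_n)$ commutes with the diagonal torus. It therefore multiplies $v_\nu$ by a scalar $\chi(b)\in K[x_1,\dots,x_n]$, and $\chi$ is a homomorphism of algebras.

**Lemma 1.** *For $\phi=\operatorname{diag}(x_1,\dots,x_n)$ and a scalar function $u(z)$, we have $\mathcal D_\phi(uv_\nu)=(L_r\cdots L_0u)\,v_\nu$, where*
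$$L_j=z^j\Bigl(\sum_{i=0}^{n_j}(-1)^i\epsilon_{j,i}\,\partial^{\,n_j-i}\Bigr)z^{-j},\qquad \epsilon_{j,0}=1.$$
*Consequently $\chi(\mathcal B)\subset R$ and $b_0(m)=\prod_{a\in\Lambda}(m-a)$.*

*Proof.* For $b<a$ the operator $M_{a,b}$ kills $uv_\nu$, while $M_{a,a}$ acts on $u$ by $\partial-x_a-\nu_a/z$. Reading each product in $\mathcal D$ from the right, we see that only the identity permutation contributes. Since $\partial-j/z=z^j\partial z^{-j}$, this gives the formula. The coefficients of $b_0$ are constant covariants, so they are scalars by Schur's lemma. They are found by putting $\phi=0$ and $u=z^m$. $\bullet$

**Lemma 2.** *If $i\ge1$ and both $a$ and $a+i$ belong to $\Lambda$, then $b_i(a)$ is a polynomial in the coefficients of $b_1,\dots,b_{i-1}$.*

*Proof.* Fix $\phi$. A series $u=\sum_{m\ge0}u_mz^m$ solves $\mathcal D_\phi u=0$ exactly when
$$\sum_{l\ge0}b_l(m-l)\,u_{m-l}=0\quad\text{for all }m.\tag{1}$$
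For $m\notin\Lambda$ the scalar $b_0(m)$ is nonzero, so (1) determines $u_m$ from the earlier coefficients. Hence the map $u\mapsto(u_{a'})_{a'\in\Lambda}\in V^n$ is injective on power series solutions. By Theorem 4 c) it is bijective.

Given $v\in V$, take the solution with $u_a=v$ and $u_{a'}=0$ for all other $a'\in\Lambda$. Then $u_m=0$ for $m<a$. For $a\le m<a+i$, the recursion gives $u_m=c_mv$, where $c_m$ is a polynomial in the coefficients of $b_1,\dots,b_{i-1}$. This polynomial does not depend on $\phi$ or $v$. Equation (1) for $m=a+i$ now reads
$$b_i(a)\,v=-\sum_{l=1}^{i-1}b_l(a+i-l)\,c_{a+i-l}\,v.$$
It holds for all $\phi$ and $v$, which proves the lemma. $\bullet$

**Lemma 3.** *The map $\chi:\mathcal B\to R$ is an isomorphism.*

*Proof.* For $0\le j\le r$ and $1\le i\le n_j$ put
$$a_{j,i}=j(e+1)+n_j-i\in\Lambda_j,\qquad B_{j,i}=b_i(a_{j,i}).$$
We first show that these $n$ elements generate $\mathcal B$.

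Fix $i$ with $1\le i\le e+1$. Call $a\in\Lambda$ *good* if $a+i\in\Lambda$ or if $a=a_{j,i}$ for some $j$. Every $a\in\Lambda$ with $a+i<n+r$ is good. Indeed, if $a+i\notin\Lambda$, then $a+i\equiv-1 \bmod (e+1)$, so $i\le e$ and $a=a_{j,i}$ for some $j<r$.

The remaining elements of $\Lambda$ lie among the $i$ integers $n+r-i,\dots,n+r-1$. If $i\le f$, the first of these is $a_{r,i}$, which is good. If $i>f$, one of them is $r(e+1)-1$, which is not in $\Lambda$. In either case there are at least $n-i+1$ good elements.

Since $\deg b_i\le n-i$, the coefficients of $b_i$ are linear combinations of its values at good elements. By Lemma 2 and induction on $i$, they lie in the algebra generated by the elements $B_{j,i'}$.

Next we compute $\chi(b_i(m))$ modulo $\mathfrak n^2$. By Lemma 1 it is a linear combination of the $\epsilon_{j',i}$, and the coefficient of $\epsilon_{j',i}$ is
$$(-1)^i\prod_{a\in\Lambda,\ a<a_{j',i}}(m-a)\ \prod_{j''>j'}\ \prod_{a\in\Lambda_{j''}}(m+i-a).$$
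At $m=a_{j,i}$ this vanishes for $j'>j$. It is nonzero for $j'=j$, because $a_{j,i}+i\notin\Lambda$. So the $\chi(B_{j,i})$ form a basis of $\mathfrak n/\mathfrak n^2$, and they generate $R$ freely. The lemma follows. $\bullet$

We also need the graded form of the Morse lemma with parameters.

**Lemma 4.** *Let $y=(y_a)$ and $s=(s_b)$ be variables of positive degrees. Let $w\in K[y,s]$ be homogeneous, without constant or linear terms. Suppose that the quadratic part $Q(y)$ of $w(y,0)$ is nondegenerate. Then a graded automorphism of $K[y,s]$ fixing $s$ transforms $w$ into $Q(y)+w_0(s)$.*

*Proof.* Completing the square removes the terms $y_as_b$. We can then write $w=Q(y)+w_0(s)+\sum y_ah_a$, where the $h_a$ are homogeneous and lie in $(y,s)^k$ for some $k\ge2$. Regard $Q$ as a symmetric matrix. The substitution $y\mapsto y-\frac12Q^{-1}h$ gives an expression of the same form, with $k$ replaced by $2k-1$. The degree of $w$ is fixed, so after finitely many steps $h=0$. $\bullet$

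We can now prove Theorem 1. Identify $\mathcal B$ with $R$ by Lemma 3. For $k\le e+1$, the invariant $p_k$ becomes $x_1^k+\dots+x_n^k$. Let $u_{j,i}$ be the $i$-th power sum of the $j$-th block, divided by $i$. The series $\exp(-\sum_i u_{j,i}t^i)$ is a polynomial of degree $n_j\le e$ in $t$. Therefore $u_{j,i}\in\mathfrak n^2$ for $i>n_j$, and
$$p_{e+1}\equiv\frac{e+1}{2}\sum_{j=0}^{r}\sum_{i=1}^e u_{j,i}\,u_{j,e+1-i}\pmod{\mathfrak n^3}.$$

The ring $R$ is freely generated by $y=(u_{j,i})_{j<r,\,i\le e}$ and $s=(p_1,\dots,p_f)$. Setting $s=0$ amounts to putting $u_{r,i}=-\sum_{j<r}u_{j,i}$ for $i\le f$. The resulting quadratic form $Q(y)$ pairs the $r$ variables of degree $i$ with the $r$ variables of degree $e+1-i$. Up to a nonzero factor, the matrix of this pairing is either the identity or the identity plus the matrix with all entries $1$. Both matrices are invertible.

Lemma 4 now gives $p_{e+1}=Q(y')+W_0$, where $y'$ and $s$ generate $R$. A graded linear change of the variables $y'$ brings $Q$ to the form stated in Theorem 1. This completes the proof.

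**Remark.**

a) For $n=3$ and $e=2$ one can take $W_0=p_1^3$, $\beta_{0,1}=\Phi-p_1$ and $\beta_{0,2}=\frac32\operatorname{adj}(\Phi-p_1)$.

b) The following observation explains the choice of $\nu$. Let $\Sigma\ne0$ be a representation of $G$, and let $D':X\to\operatorname{End}(\Sigma)$ be an equivariant polynomial map with $D'(0)=0$ and $D'^2=p_{e+1}$. Let $\lambda$ be a weight of $\Sigma$ of maximal length. Its Levi subgroup $L$ acts on the weight space $\Sigma_\lambda$ by a character. On the Lie algebra of $L$, the map $D'$ preserves $\Sigma_\lambda$, and its entries there are $L$-invariants without constant term. So $p_{e+1}$ is decomposable as an $L$-invariant. Hence no entry of $\lambda$ occurs more than $e$ times.

## 2. The proof of Theorem 2.

Put $\pi_k=\nu_k-\nu_{n+1-k}$. The partition $\mu$ has $f$ columns of length $r+1$ and $e-f$ columns of length $r$. From $\nu_k=\lfloor(n-k)/e\rfloor$ we obtain the equality of multisets
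$$\{(\nu_k,\pi_k)\}_{1\le k\le n}=\bigcup_c\ \{(j,\,2j-c+1):0\le j<c\},\tag{2}$$
where $c$ runs through the $e$ column lengths. Thus $\pi$ is the dominant rearrangement of the sum of the positive roots of the Levi subalgebra $\mathfrak l=\bigoplus_c\mathfrak{gl}_c$.

For a cocharacter $\xi$ of $G$ with weights $\xi_1\ge\dots\ge\xi_n$ on $E$, put $m(\xi)=\sum\pi_k\xi_k$. This is the difference between the largest and the smallest weight of $\xi$ on $V$. So $m(\xi^{-1})=m(\xi)$, and the weights of $\xi$ on $\operatorname{End}(V)$ lie in $[-m(\xi),m(\xi)]$.

The same bound holds for the syzygies of $X_\mu$. To see this we use the geometric method ([W1], and Theorem 3 of [W2]).

**Theorem 5.** *Let $P_\mu\subset G$ be a parabolic subgroup with Levi subalgebra $\mathfrak l$, and let $\mathcal S$ be the homogeneous bundle on $G/P_\mu$ with fibre $\operatorname{Lie}(P_\mu)$. Then*
$$\operatorname{Tor}_i^A(A/J,K)=\bigoplus_{j\ge0}H^j\bigl(G/P_\mu,\textstyle\bigwedge^{i+j}\mathcal S\bigr).$$

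**Lemma 5.** *The weights of $\xi$ on $\operatorname{Tor}^A(A/J,K)$ lie in $[-m(\xi),m(\xi)]$.*

*Proof.* Pull $\bigwedge\mathcal S$ back to $G/B$, where $B\subset P_\mu$ corresponds to the negative roots. This does not change its cohomology. The pullback is filtered by line bundles with weights $\theta_1+\theta_2$, where $\theta_1$ is a sum of distinct negative roots and $\theta_2$ is a sum of distinct roots of $\mathfrak l$. Let $\rho$ be half the sum of the positive roots. By Bott's theorem, if $S_\lambda E$ occurs in the cohomology, then $\lambda+\rho$ is a permutation of some $\rho+\theta_1+\theta_2$.

Let $\xi'$ be any permutation of $\xi=(\xi_1,\dots,\xi_n)$. Since $\rho+\theta_1=\frac12\sum_{\alpha>0}\pm\alpha$, we have $(\rho+\theta_1,\xi')\le(\rho,\xi)$. Further, $(\theta_2,\xi')$ is at most the sum of $|(\alpha,\xi')|$ over the positive roots of $\mathfrak l$. This sum is the scalar product of $\xi'$ with a permutation of $\pi$, so it is at most $m(\xi)$. Hence $(\lambda,\xi)\le m(\xi)$, which is the upper bound. The lower bound follows by applying this to $\xi^{-1}$. $\bullet$

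We recall the properties of Slodowy slices [S]. Let $x$ be nilpotent, with Jordan blocks $E=\bigoplus E_j$. Choose an $\mathfrak{sl}_2$-triple $(x,h,y)$ preserving the blocks, and put $\mathfrak s=\ker(\operatorname{ad}y)$ and $S=x+\mathfrak s$. Then:

- $X=\mathfrak s\oplus[x,X]$, and $\mathfrak s$ is the direct sum of the spaces $\mathfrak s\cap\operatorname{Hom}(E_{j'},E_j)$, of dimensions $\min(\dim E_j,\dim E_{j'})$.
- The map $G\times S\to X$ is smooth.
- Every orbit meeting $S$ contains $x$ in its closure, and $S\cap Gx=\{x\}$.

By smoothness, the functor $N\mapsto N_S=N\otimes_AK[S]$ is exact on $G$-equivariant $A$-modules.

A cocharacter $\xi$ acting by a scalar on each $E_j$ fixes $x$ and preserves $S$. Its weights on $\mathfrak s$ are symmetric about zero. Let $\sigma(\xi)$ be the sum of the positive ones, counted with multiplicity.

**Lemma 6.** *If $x\in X_\mu\setminus O(\mu)$, there is such a cocharacter with $\sigma(\xi)>m(\xi)$.*

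*Proof.* Let $x$ have $\ell$ Jordan blocks, the smallest of size $s$. All blocks have size at most $e$. Let $\xi$ have weight $1$ on one smallest block and weight $0$ on the others. The sequence $\pi$ begins with $f$ entries $r$ and $e-f$ entries $r-1$. Hence
$$\sigma(\xi)=s(\ell-1),\qquad m(\xi)=s(r-1)+\min(s,f).$$
If $\ell\ge r+2$, the inequality is clear. If $\ell=r+1$, then $s\ge f$, with equality only for the Jordan type $\mu$. So $s>f$, and the inequality holds again. Finally, $\ell\le r$ would force the Jordan type to be $\mu$. $\bullet$

Write $H=H(\mathcal F)$ for the total homology. It is a finitely generated equivariant $A$-module and an algebra.

**Lemma 7.** *Let $H'\subset H$ be an equivariant submodule which is either zero or equivariantly isomorphic to $A/J$. If $N=H/H'$ is supported on $X_\mu\setminus O(\mu)$, then $N=0$.*

*Proof.* Suppose that $N\neq0$, and take $x$ in an orbit which is maximal in the support of $N$. Then $N_S$ is nonzero and supported at $x$, so it is finite dimensional. Choose $\xi$ as in Lemma 6, and write $\sigma=\sigma(\xi)$ and $m=m(\xi)$. Replacing $\xi$ by $\xi^{-1}$ if necessary, we may assume that the largest weight $w$ of $N_S$ is nonnegative.

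Let $S_0\subset S$ be the fixed locus of $\xi$. Let $U$ be the span of the linear coordinates of nonzero weight on $S$, and $U_+$ its part of positive weight. The Koszul complex $\mathcal K=K[S]\otimes\bigwedge U$ resolves $K[S_0]$.

The largest weight of $\bigwedge U$ is $\sigma$, and it occurs only on the line $\det U_+$. Hence the part of $N_S\otimes\mathcal K$ of weight $w+\sigma$ is $(N_S)_w\otimes\det U_+$. It is nonzero and lies in a single Koszul degree.

The homology of $H'_S\otimes\mathcal K$ can be computed by restricting the minimal resolution of $H'$ to $S_0$. By Lemma 5 its weights are at most $m<w+\sigma$. So in weight $w+\sigma$ the homology of $H_S\otimes\mathcal K$ equals that of $N_S\otimes\mathcal K$.

Now filter $\mathcal F_S\otimes\mathcal K$ by the Koszul degree. The filtration is finite, and the second page of its spectral sequence is the homology of $H_S\otimes\mathcal K$. In weight $w+\sigma$ this page is nonzero and concentrated in one column. Therefore $\mathcal F_S\otimes\mathcal K$ has nonzero homology of weight $w+\sigma$.

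On the other hand, the terms of $\mathcal F_S$ are free and $\mathcal K$ is a finite resolution. So $\mathcal F_S\otimes\mathcal K$ is quasi-isomorphic to $\mathcal F\otimes_AK[S_0]$. All weights of the latter are weights of $\operatorname{End}(V)$, hence at most $m$. This is a contradiction. $\bullet$

For $s\in X$ we denote by $D_s$ and $W_s$ the derivatives of $D$ and $W$ in the direction $s$.

**Lemma 8.** *Every element of $J\subset A\cdot1$ is a boundary in $\mathcal F$. Consequently multiplication by such an element is null-homotopic on $\mathcal F$.*

*Proof.* The elements of $A$ which are boundaries form an ideal. The $\beta_{j,i}=\frac12d\gamma_{j,i}$ are boundaries, and so are $p_k=d\eta_k$ for $k\le f$. Products of boundaries are boundaries. By the last assertion of Theorem 1, the ideal contains $p_1,\dots,p_e$, and hence $T_1,\dots,T_e$.

Differentiating $D^2=W$ gives
$$d(D_s)=DD_s+D_sD=(e+1)\operatorname{tr}(\Phi^es)-(W_0)_s .$$
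Since $W_0$ has degree $e+1>f$, it lies in $(p_1,\dots,p_f)^2$. Thus $(W_0)_s\in(p_1,\dots,p_f)$, and the entries of $\Phi^e$ are boundaries. This accounts for all generators of $J$. If $g=dh$, then left multiplication by $h$ is a null-homotopy for $g$. $\bullet$

**Lemma 9.** *If $x\in O(\mu)$, then $\dim H_S\le1$.*

*Proof.* The scheme $S\cap X_\mu$ is supported at $x$. It is reduced, because $G\times(S\cap X_\mu)$ is smooth over $X_\mu$. So $J$ generates the maximal ideal of $x$ in $K[S]$. By Lemma 8, each linear coordinate on $S$ acts on $\mathcal F_S$ by a null-homotopic map.

The cone of a null-homotopic map splits. Hence the tensor product of $\mathcal F_S$ with the Koszul complex of all the coordinates is a sum of $2^{\dim\mathfrak s}$ shifted copies of $\mathcal F_S$. It is also quasi-isomorphic to the fibre $\mathcal F_x$. Therefore
$$2^{\dim\mathfrak s}\,\dim H_S=\dim H(\mathcal F_x).\tag{3}$$

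Number the Jordan blocks of $x$ so that $\dim E_j=n_j$ for $0\le j\le r$, and let $\xi$ have weight $j$ on $E_j$. Its sequence of weights is $\nu$. Write $\mathfrak s=\mathfrak s_-\oplus\mathfrak s_0\oplus\mathfrak s_+$ according to the sign of the weight, and put $k=\dim\mathfrak s_+$. Then $\dim\mathfrak s=n+2k$. By (2),
$$m(\xi)=\sum_c\sum_{0\le j<c}j(2j-c+1)=\sum_c\sum_{0\le j'<j<c}(j-j')=\sum_{j'<j}n_j(j-j')=\sigma(\xi).\tag{4}$$

We claim that the Hessian of $W$ at $x$ pairs $\mathfrak s_+$ and $\mathfrak s_-$ perfectly. The differentials of invariants at $x$ vanish on $\mathfrak s_\pm$, so $W_0$ does not contribute. The pairing is therefore
$$(s,s')\mapsto(e+1)\operatorname{tr}\bigl(s'\,\psi(s)\bigr),\qquad\psi(s)=\sum_{i=0}^{e-1}x^i s\,x^{e-1-i}.$$
For $j>j'$ we have $n_{j'}=e$, and
$$\operatorname{Hom}(E_{j'},E_j)\cong K[a,b]/(a^{n_j},\,b^e-a^e),$$
where $a$ and $b$ act as left and right multiplication by $x$. Here $\psi$ is multiplication by $(b^e-a^e)/(b-a)$, which is monic in $b$. So its kernel is the image of $a-b=\operatorname{ad}x$.

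It follows that $\psi$ is injective on $\mathfrak s_+$. Moreover $\psi(s)$ commutes with $x$, so it is orthogonal to $[x,X]$ for the trace form. A nonzero $\psi(s)$ therefore pairs nontrivially with $\mathfrak s$, and by weights with $\mathfrak s_-$. This proves the claim.

Since $W(x)=0$, left multiplication by $D(x)$ is a differential on $C\otimes V$. Let $M$ be its homology, graded by the weights of $\xi$. We have $W_s(x)=0$ for all $s$, so the operators $D_s(x)$ anticommute with $D(x)$ and act on $M$. Differentiating $D^2=W$ twice shows that on $M$
$$D_sD_{s'}+D_{s'}D_s=W_{ss'}(x).$$
Thus $M$ is a module over the Clifford algebra of the hyperbolic space $\mathfrak s_+\oplus\mathfrak s_-$. By equivariance, $D_s$ has the same weight as $s$. Consequently
$$M\cong\textstyle\bigwedge\mathfrak s_-\otimes M^+,$$
where $M^+$ is the subspace killed by $\mathfrak s_+$.

If $w$ is a weight of $M^+$, then $w$ and $w-\sigma(\xi)$ are weights of $M$, and hence of $V$. By (4), $w$ must be the largest weight of $\xi$ on $V$. The corresponding subspace of $V$ is a line, because $\nu$ is the only weight $\lambda$ of $V$ with $(\lambda,\nu)=(\nu,\nu)$. So $\dim M^+\le\dim C=2^{re}$, and $\dim M\le2^{k+re}$.

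Finally, $\operatorname{End}(C)\cong C\otimes C^{op}$ as superalgebras. Hence the complex $\operatorname{End}(C\otimes V)$, whose homology is $\operatorname{End}(M)$, is a sum of $2^{re}$ shifted copies of $\bigl(C\otimes\operatorname{End}(V),[D(x),-]\bigr)$. Since $p_1,\dots,p_f$ vanish at $x$, the fibre $\mathcal F_x$ is a sum of $2^f$ shifted copies of the same complex. We conclude that
$$\dim H(\mathcal F_x)=2^{f-re}(\dim M)^2\le2^{n+2k}=2^{\dim\mathfrak s}.$$
Together with (3), this proves the lemma. $\bullet$

We can now prove Theorem 2. By Lemma 8 the unit induces an equivariant homomorphism $\iota:A/J\to H$, and $H$ is supported on $X_\mu$. Let $x\in O(\mu)$. Then $H_S$ is the fibre of $H$ at $x$.

Suppose that $H_S=0$. Then $H$ is supported on $X_\mu\setminus O(\mu)$, and Lemma 7 with $H'=0$ gives $H=0$. This is impossible, since $d\mathcal F\subset\mathfrak m\mathcal F$ and so $1$ is not a boundary.

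By Lemma 9 the algebra $H_S$ is therefore one dimensional, spanned by its unit. Hence the kernel of $\iota$ vanishes on the dense orbit $O(\mu)$, so $\iota$ is injective. By Nakayama's lemma its cokernel is supported on $X_\mu\setminus O(\mu)$. Lemma 7 with $H'=\operatorname{im}\iota$ shows that $\iota$ is surjective. Its image is even, so the odd homology vanishes. This completes the proof of Theorem 2.

## 3. The proof of Theorem 3.

We grade $\mathcal F$ by the group $\Gamma=\mathbf Z^2/\mathbf Z(2,e+1)$. Linear forms on $X$ have degree $(0,1)$, the elements $\gamma_{j,i}$ and $\eta_i$ have degree $(1,i)$, and $\operatorname{End}(V)$ has degree zero. The Clifford relations are homogeneous, and $d$ has degree $(1,e+1)=(-1,0)$.

Let $\mathcal K$ now be the Koszul resolution of $K$ over $A$, with exterior generators of degree $(1,1)$. Since $\mathcal F$ is minimal, the homology of $\mathcal F\otimes_A\mathcal K$ is $\mathcal F/\mathfrak m\mathcal F$. Its $\Gamma$-graded character is
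$$[V\otimes V^*]\,\prod_{i=1}^e(1+tq^i)^r\prod_{i=1}^f(1+tq^i).$$

Filter $\mathcal F\otimes_A\mathcal K$ by the Koszul degree. By Theorem 2, the second page of the spectral sequence is $\operatorname{Tor}^A(A/J,K)$, and $\operatorname{Tor}_i^A(A/J,K)_k$ has degree $(i,k)$ in $\Gamma$. The differential on the $m$-th page lowers $i$ by $m$ and has degree $(-1,0)$ in $\Gamma$. So it vanishes unless $m=2l+1$, and in that case it lowers $(i,k)$ by $(2l+1,\,l(e+1))$.

Let $N_l$ be the character of the image of this differential, and let $P_\infty$ be the character of the limit. These polynomials satisfy the first two formulas of Theorem 3. The substitution $t=-1$, $q=\zeta$ kills $t^2q^{e+1}-1$ and all the factors $1+t^{2l+1}q^{l(e+1)}$. Since $\prod_{i=1}^e(1-\zeta^i)=e+1$, the last formula follows. This completes the proof of Theorem 3.

**Remark.** The $N_l$ all vanish exactly when the total Betti number of $K[X_\mu]$ is $2^n(\dim V)^2$. This is so for $e=1$, where the total is $2^{n^2}$. It is also so for $n=e+1\ge3$, where by [GN] the total is $2^{n-2}\cdot4n^2$. I do not know whether it holds for all $n$ and $e$.
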